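\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\title[Analyticity of the Teichm\"uller and Riemann stacks]{A short proof that the Teichm\"uller and Riemann moduli stacks are analytic}
\author{Claude}
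\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Meersseman's theorem that the Teichm\"uller and Riemann moduli stacks of a compact manifold are presented by smooth analytic groupoids. The objects are the points of a disjoint union of Kuranishi spaces, and the arrows are the isomorphisms between fibers. We obtain coordinates on the space of arrows by evaluating an isomorphism at finitely many points. Besides Kuranishi's Theorem, the tools are the inverse function Theorem in finite dimension, Montel's Theorem and Krull's intersection Theorem. No bound on the dimension of the automorphism groups is needed.
\end{abstract}

\maketitle

\section{Introduction.}

The Teichm\"uller space of a closed surface of genus at least two can be built by patching Kuranishi families, see \cite{AC}, and \cite{RS} for a groupoid version. The patching works because such curves carry no holomorphic vector field, so that an isomorphism between two fibers extends in exactly one way to the neighboring ones.

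On a compact manifold $X$ of higher dimension this uniqueness is lost. Moreover, the dimension $h^0$ of the space of holomorphic vector fields may jump in a family, as it does for Hopf and Hirzebruch surfaces. The Teichm\"uller and Riemann moduli spaces of $X$ then need not be locally Hausdorff, and one replaces them with the stacks $\mathcal T(X)$ and $\mathcal M(X)$ of marked and unmarked families. Meersseman proved in \cite{Me} that these stacks are presented by smooth analytic groupoids on every open set of complex structures where $h^0$ is bounded.

His proof treats the action of the diffeomorphism group on the space of complex structures as a generalized foliation. It covers this space by partial foliations, enlarges their transversals to make up for the jumps of $h^0$, and assembles holonomy maps and automorphisms into a groupoid. The analytic structure of this groupoid comes from Sobolev completions of spaces of diffeomorphisms. The later papers \cite{Me2}, \cite{Me3} and \cite{Doan2} rely on this construction, and we know of no other written proof. One could also follow Artin's method \cite{Ar}, taking the arrows from the Douady space \cite{Do2}, \cite{Po} and the smoothness from the criteria of Bingener and Flenner \cite{Bi}, \cite{Fl}. This would move the difficulty into those theorems.

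The proof given here uses none of this machinery. Like \cite{Me}, it starts from Kuranishi's Theorem. From there it consists of three lemmas (\ref{wedge}, \ref{montel} and \ref{chart}), which involve only finite-dimensional spaces. It treats the two stacks together and allows non-reduced bases throughout. The bound on $h^0$ plays no role in it.

Several ingredients are borrowed. The choice of Kuranishi spaces as objects and of isomorphisms as arrows is that of \cite{Me}, and the map $\Gamma$ of Lemma \ref{wedge} is a counterpart of the maps $\mathrm{Hol}_f$ used there. Gluing two deformations along a common closed subspace is a basic device of Schlessinger \cite{Sch}. The order by order argument of Lemma \ref{chart} is the usual way of proving universality, cf.\ \cite{Sch}, \cite{Wa}. Removing automorphisms by marking points is classical for curves, and so is the use of normal families to prove semicontinuity. Our contribution is to combine these into a direct construction of the space of arrows.

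\section{Definitions and statement of the main result.}

\subsection{Families and markings.}
Let $X$ be a compact connected oriented $C^\infty$ manifold of dimension $2n$. Let $\I$ be the set of integrable complex structures on $X$ inducing its orientation, with the $C^\infty$ topology. For $J\in\I$, set $X_J=(X,J)$ and $h^0(J)=\dim H^0(X_J,\Theta)$, where $\Theta$ is the holomorphic tangent sheaf. The group $\Diff^+(X)$ of orientation preserving diffeomorphisms and its identity component $\Diff^0(X)$ act on $\I$ by pull-back, written $J\cdot f$.

Analytic spaces are Hausdorff and may be non-reduced. Their dimension is only required to be locally finite, and their tangent spaces are Zariski tangent spaces. A morphism is \emph{smooth} if, locally on its source, it is a projection $\Delta\times S'\to S'$, with $\Delta$ a polydisc and $S'$ open in the target. We use two forms of the inverse function Theorem.
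\begin{enumerate}
\item[(I1)] A germ of holomorphic map $S\times\C^r\to S\times\C^r$ over $S$ is an isomorphism if its derivative along $\C^r$ is invertible. (Extend it to a manifold containing $S$.)
\item[(I2)] An endomorphism of an analytic germ is an automorphism if its differential is invertible. (It induces a surjective endomorphism of a noetherian ring.)
\end{enumerate}

A \emph{family} is a smooth proper morphism $\Y\to S$ with connected fibers $\Y_s$. A \emph{morphism of families} is a cartesian square, which we denote by its map between total spaces. By (I1), a commutative square is cartesian as soon as it induces isomorphisms on the fibers.

Assume that each fiber is isomorphic to some $X_J$. By Ehresmann's Theorem, $\Y\to S$ is a bundle with group $\Diff^+(X)$, and in a local trivialization the structure of the fiber varies continuously in $\I$. The isotopy classes of orientation preserving diffeomorphisms $X\to\Y_s$ thus form a covering space of $S$, compatible with base change. A \emph{marking} is a continuous section of this covering, that is, a reduction of the group to $\Diff^0(X)$. Two sections of a covering agree on an open and closed set. Hence:
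\begin{enumerate}
\item[(M)] Given a morphism between the families underlying two marked families, the points of the base at which it respects the markings form an open and closed set.
\end{enumerate}

\subsection{The stacks and their presentations.}
Let $V\subset\I$ be open. The objects of $\mathcal M(X,V)$ are the families such that each fiber $\Y_s$ admits an isomorphism $X_J\to\Y_s$ with $J\in V$. The objects of $\mathcal T(X,V)$ are the marked families for which this isomorphism can be taken in the class given by the marking.\footnote{Dropping this compatibility amounts to replacing $V$ with the open set $V\cdot\Diff^+(X)$, so Theorem \ref{main} covers both conventions.} Morphisms are morphisms of families, respecting the markings in the second case. Families, morphisms and markings glue over open coverings, so both categories are stacks over the site of analytic spaces with the euclidean topology. For $V=\I$ they are $\mathcal M(X)$ and $\mathcal T(X)$.

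\begin{definition}[\cite{Me}]
A groupoid $R\rightrightarrows K$ in analytic spaces is \emph{smooth} if its source and target maps are smooth. It \emph{presents} the stackification of $B\mapsto (R(B)\rightrightarrows K(B))$, where $K(B)$ and $R(B)$ are the sets of holomorphic maps from $B$. A stack is \emph{Artin analytic} if it is presented by a smooth analytic groupoid.
\end{definition}

\subsection{Statement of the main result.}
\begin{theorem}\label{main}
For every open subset $V$ of $\I$, the stacks $\mathcal T(X,V)$ and $\mathcal M(X,V)$ are Artin analytic.
\end{theorem}

This contains Theorems 2.13 and 2.14 of \cite{Me}, which concern the open sets $V\cap\{h^0\leq a\}$ and the open sets on which $h^0$ is bounded. It will follow from the more precise Theorem \ref{mainbis}.

\subsection{Strategy of proof and plan of the paper.}
The problem is to make the set of isomorphisms between fibers of Kuranishi families into an analytic space which is smooth over the space of objects. Completeness of these families is not enough for that. If we multiply the base and the total space of a Kuranishi family by a singular space, it remains complete at every point, but its groupoid is not smooth.

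The idea is to count the infinitesimal displacements of a fiber \emph{in the total space} of the Kuranishi family, instead of its infinitesimal automorphisms. In Section \ref{secK} we show that their number does not jump. The lower bound comes from gluing two copies of the family, and the upper bound from Montel's Theorem. In Section \ref{secI} we deduce that evaluation at finitely many points gives charts on the space of isomorphisms, in which its projection is visibly smooth. The Theorem follows formally in Section \ref{secS}. Section \ref{secE} contains two examples.

\section{The Kuranishi family.}\label{secK}

\subsection{Kuranishi's Theorem.}
A family $\K\to K$ is \emph{complete at $k\in K$} if, for every family $\Y\to S$, every isomorphism $\Y_s\to\K_k$ extends to a morphism of families $\Y|_{S'}\to\K$ over a neighborhood $S'$ of $s$.

Since $\K$ is locally a product, the restriction of its tangent spaces to a fiber is a holomorphic vector bundle, and there is an exact sequence
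\begin{equation}\label{seq}
0\longrightarrow\Theta_{\K_k}\longrightarrow T\K|_{\K_k}\longrightarrow T_kK\otimes\Oh_{\K_k}\longrightarrow 0.
\end{equation}
Its connecting homomorphism is the Kodaira--Spencer map $\rho_k:T_kK\to H^1(\K_k,\Theta)$.

We use the following classical result \cite{Ku1}, \cite{Ku2}, \cite{Ku3}, \cite{Do1}, \cite{Wa}. See \cite[\S 1.3]{Ca} for this formulation of (i) and (ii), and \cite[\S 3.2]{Me3} for (iii).

\begin{theorem}[Kuranishi]\label{kur}
Let $J\in\I$. There are a family $\K\to K$, with $K$ an analytic subspace of an open set of some $\C^m$, and a point $0\in K$ with $\K_0=X_J$, such that
\begin{enumerate}[\rm(i)]
\item The family is complete at every point of $K$.
\item The map $\rho_0$ is injective.
\item There is a $C^\infty$ trivialization $\K_k=(X,J_k)$, with $J_0=J$, such that $\{J_k\mid k\in K'\}\cdot\Diff^0(X)$ is a neighborhood of $J$ in $\I$ for every neighborhood $K'$ of $0$.
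\end{enumerate}
\end{theorem}

These properties are preserved when $K$ is shrunk around $0$. The neighborhood property in (iii) will only serve for countability, in \S\ref{count}.

Fix such a family, and set $Y=\K_0$ and $h=h^0(J)$. The space of infinitesimal displacements of $\K_k$ is
\begin{equation}
E_k:=H^0(\K_k,T\K|_{\K_k}).
\end{equation}
Its elements are the $\C$-derivations $\Oh_{\K}|_{\K_k}\to\Oh_{\K_k}$. By \eqref{seq} and (ii),
\begin{equation}\label{E0}
E_0=H^0(Y,\Theta),\qquad \dim E_0=h.
\end{equation}

We need notation for maps into and out of $E_k$. First, let $D\subset\C^h$ be open, let $\Y\to S$ be a family and let $\Phi:\Y\times D\to\K$ be a morphism of families. At $t=(s,d)\in S\times D$, it induces an isomorphism $\Phi_t$ from $\Y_s$ onto some fiber $\K_k$. Differentiating along $D$, and identifying $\Y_s$ with $\K_k$ by $\Phi_t$, gives a linear map
\begin{equation}
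\partial\Phi_t:\C^h\longrightarrow E_k .
\end{equation}

Second, the linear forms $e\mapsto du(e(p))$, for $p\in\K_k$ and $u$ a holomorphic function on $\K$ near $p$, have no common zero in $E_k$ except $0$. So some of them, given by pairs $(p_i,u_i)_{1\leq i\leq r}$, form a basis of the dual of $E_k$. We call such pairs a \emph{test system at $k$}. If $q=(q_1,\dots,q_r)$ is a tuple of points of a fiber $\K_{k'}$, with $q_i$ in the domain of $u_i$, we set
\begin{equation}
\lambda_q:E_{k'}\longrightarrow\C^r,\qquad \lambda_q(e)=\big(du_i(e(q_i))\big)_{1\leq i\leq r}.
\end{equation}
By construction, $\lambda_p$ is bijective for $p=(p_1,\dots,p_r)$.

\subsection{Extending the automorphisms of the central fiber.}
\begin{lemma}\label{wedge}
There are neighborhoods $K'$ of $0$ in $K$ and $D$ of $0$ in $\C^h$, and a morphism of families $\Gamma:\K|_{K'}\times D\to\K$, such that $\Gamma(\cdot,0)$ is the inclusion and $\partial\Gamma_{(k,0)}$ is injective for all $k\in K'$.
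\end{lemma}

\begin{proof}
Identify $\C^h$ with $H^0(Y,\Theta)$, and let $g_d$ be the time one flow of $d\in\C^h$. The point $g_d(y)$ depends holomorphically on $(y,d)$. Take two copies of $\K\times\C^h$ and glue them along $Y\times\C^h$, identifying $(y,d)$ in the first with $(g_d(y),d)$ in the second. A holomorphic function on the result $\mathcal W$ is by definition a pair of functions that agree on the seam. Gluing the two bases along $\{0\}\times\C^h$ in the same way gives the analytic space
\[
B=(K\vee K)\times\C^h,\qquad K\vee K=(K\times\{0\})\cup(\{0\}\times K)\subset K\times K.
\]

The proper map $\mathcal W\to B$ is a family. Indeed, near a point of the seam, choose fiber coordinates on the first copy, restrict them to the seam, and extend the restrictions to the second copy. By (I1) the extensions are fiber coordinates there. So $\mathcal W$ is locally made of two copies of $\Delta\times K\times\C^h$ glued by the identity of $\Delta\times\{0\}\times\C^h$, and this is $\Delta\times B$.

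The fiber of $\mathcal W$ over the origin is $Y$. By completeness, its identity extends to a germ of morphism $\mathcal W\to\K$. Restricting to the two copies gives germs of morphisms $F_1,F_2:\K\times\C^h\to\K$, equal to the identity on $Y\times\{0\}$, with
\begin{equation}\label{seam}
F_1(y,d)=F_2(g_d(y),d)\qquad (y\in Y).
\end{equation}
Let $f_i:K\times\C^h\to K$ be the base map of $F_i$, and let $L_i$ be the differential of $f_i(\cdot,0)$ at $0$. Naturality of \eqref{seq} gives $\rho_0\circ L_i=\rho_0$, so $L_i$ is the identity. By (I2), $(f_i,\pr_2)$ is an automorphism of the germ of $K\times\C^h$ at the origin. Hence $(F_i,\pr_2)$ is an automorphism of the germ of the family $\K\times\C^h$. Write
\[
(F_2,\pr_2)^{-1}\circ(F_1,\pr_2)=(G,\pr_2).
\]
By \eqref{seam}, $G(y,d)=g_d(y)$ for $y\in Y$. Also, $G_0=G(\cdot,0)$ is an automorphism of the germ of $\K$, equal to the identity on $Y$. Set $\Gamma(x,d)=G(G_0^{-1}(x),d)$. Then $\Gamma(x,0)=x$, and the $h$ vector fields $\frac{\partial\Gamma}{\partial d_i}(\cdot,0)$ restrict on $Y$ to a basis of $H^0(Y,\Theta)$. Their linear independence can be read at finitely many points of $Y$, so it persists on the nearby fibers.
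\end{proof}

\begin{remark}
We do not claim that $\Gamma$ is a local group action. In general the action of the automorphism group of $Y$ does not extend to $\K$, see \cite{Doan1}.
\end{remark}

\subsection{The dimension of $E_k$ does not jump.}
\begin{lemma}\label{montel}
We have $\dim E_k\leq h$ for all $k$ close to $0$.
\end{lemma}

\begin{proof}
Take a test system $(p_i,u_i)$ at $0$. It has $h$ elements by \eqref{E0}. If the Lemma fails, there is a sequence $k_\nu\to0$ with $\dim E_{k_\nu}>h$. Choose tuples $q_\nu$ in $\K_{k_\nu}$ converging to $p$, and non-zero elements $e_\nu\in\ker\lambda_{q_\nu}$. Using a partition of unity, put a continuous norm on the tangent spaces of $\K$, and scale $e_\nu$ so that $\max|e_\nu|=1$.

Cover $Y$ by finitely many product charts $\Delta\times K'\subset\C^{n+m}$. In each of them, the $e_\nu$ are locally uniformly bounded holomorphic maps $\Delta\to\C^{n+m}$. By Montel's Theorem, a subsequence converges locally uniformly in every chart. Tangency to $\K$ and compatibility with the changes of charts pass to the limit. So the limit is an element $e$ of $E_0$ with $\max|e|=1$ and $\lambda_p(e)=0$, a contradiction.
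\end{proof}

The next Proposition is all that Section \ref{secI} needs.

\begin{proposition}\label{good}
If $K$ is small enough, then
\begin{enumerate}[\rm(i)]
\item $\dim E_k=h$ for all $k\in K$.
\item For every family $\Y\to S$ and every isomorphism $f:\Y_s\to\K_k$, there are neighborhoods $S'$ of $s$ and $D$ of $0\in\C^h$, and a morphism of families $\Phi:\Y|_{S'}\times D\to\K$, such that $\Phi_{(s,0)}=f$ and $\partial\Phi_{(s,0)}$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{wedge} and \ref{montel}, $\partial\Gamma_{(k,0)}:\C^h\to E_k$ is bijective for $k$ close to $0$. This gives (i). For (ii), extend $f$ to a morphism $F$ by completeness at $k$, and set $\Phi(y,d)=\Gamma(F(y),d)$. For $S'$ and $D$ small, $\Phi$ takes its values over the shrunken base.
\end{proof}

\section{The space of isomorphisms.}\label{secI}

Let $\K\to K$ be as in Proposition \ref{good} and let $\Y\to S$ be any family. For an analytic space $B$, let $I(B)$ be the set of pairs $\xi=(a,F)$, where $a:B\to S$ is holomorphic and $F:a^*\Y\to\K$ is a morphism of families. With pull-backs, $I$ is a sheaf. Its set of points $|I|:=I(\mathrm{pt})$ consists of the pairs $(s,f)$, where $f$ is an isomorphism of $\Y_s$ onto a fiber of $\K$. An element $\xi\in I(B)$ has a value $\xi(b)\in|I|$ at each $b\in B$.

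\begin{proposition}\label{isom}
The sheaf $I$ is represented by an analytic space $\Isom(\Y,\K)$, whose projection to $S$ is smooth of relative dimension $h$.
\end{proposition}

\subsection{Charts by evaluation.}\label{charts}
Fix $(s_0,f_0)\in|I|$, with $f_0:\Y_{s_0}\to\K_{k_0}$. Proposition \ref{good} gives a morphism $\Phi$, hence an element $\phi=(\pr_1,\Phi)$ of $I(T)$, where $T=S'\times D$. Choose a test system $(p_i,u_i)_{1\leq i\leq h}$ at $k_0$, and local holomorphic sections $\sigma_i$ of $\Y\to S$ with $f_0(\sigma_i(s_0))=p_i$. For $\xi=(a,F)\in I(B)$, set
\begin{equation}\label{ev}
\ev(\xi)=\big(a,\ u_1\circ F\circ a^*\sigma_1,\ \dots,\ u_h\circ F\circ a^*\sigma_h\big).
\end{equation}
This is a holomorphic map to $S\times\C^h$, defined on the open subset of $B$ where the compositions make sense. It satisfies $\ev(\tau^*\xi)=\ev(\xi)\circ\tau$.

At $t=(s,d)$, the derivative of $\ev(\phi)$ along $D$ is
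\begin{equation}\label{der}
\lambda_{q(t)}\circ\partial\Phi_t,\qquad\text{where}\quad q(t)=\big(\Phi_t(\sigma_i(s))\big)_{1\leq i\leq h}.
\end{equation}
It is invertible at $(s_0,0)$. By (I1), we may shrink $T$ so that $\ev(\phi)$ is an isomorphism of $T$ onto an open subset of $S\times\C^h$. We then call $(T,\phi)$ a \emph{chart centered at $(s_0,f_0)$}. The map $t\mapsto\phi(t)$ is injective, because $\phi(t)$ determines $\ev(\phi)(t)$. Moreover \eqref{der} is now invertible on all of $T$, so $\lambda_{q(t)}$ is surjective. By Proposition \ref{good}(i),
\begin{equation}\label{bij}
\lambda_{q(t)}\ \text{is bijective for every } t\in T.
\end{equation}

\begin{lemma}\label{chart}
Let $\xi\in I(B)$. The set $B_T=\{b\in B\mid \xi(b)\in\phi(T)\}$ is open, and there is a unique holomorphic map $\tau:B_T\to T$ such that $\tau^*\phi=\xi|_{B_T}$.
\end{lemma}

\begin{proof}
The only candidate is $\tau=\ev(\phi)^{-1}\circ\ev(\xi)$, which is defined on an open set containing $B_T$. So it suffices to prove that $\tau^*\phi=\xi$ near each point $b$ of $B_T$.

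Write $\xi=(a,F)$ and $\tau^*\phi=(a,F')$, and set $\Z=a^*\Y$ and $t=\tau(b)$. Both $F$ and $F'$ restrict on $\Z_b$ to $\Phi_t$, which we use to identify $\Z_b$ with a fiber $\K_k$. Let $\m$ be the maximal ideal of $\Oh_{B,b}$. We show by induction on $r\geq 1$ that
\begin{equation}\label{ind}
u\circ F-u\circ F'\in\m^r\Oh_{\Z}
\end{equation}
for every germ $u$ of holomorphic function on $\K$ at a point of $\K_k$. The case $r=1$ says that $F$ and $F'$ agree on $\Z_b$.

Assume \eqref{ind} for some $r$. Since $\Z\to B$ is locally a product,
\[
\m^r\Oh_{\Z}/\m^{r+1}\Oh_{\Z}=\Oh_{\K_k}\otimes_\C\m^r/\m^{r+1}.
\]
Let $e(u)$ be the class of $u\circ F-u\circ F'$ in this quotient. The identity
\[
(uv)\circ F-(uv)\circ F'=(u\circ F)(v\circ F-v\circ F')+(v\circ F')(u\circ F-u\circ F')
\]
shows that $e$ is a derivation. In other words, $e\in E_k\otimes\m^r/\m^{r+1}$. Take $u=u_i$ and pull back by the section $a^*\sigma_i$. We find that $(\lambda_{q(t)}\otimes\mathrm{Id})(e)$ is the class modulo $\m^{r+1}$ of the difference between the $\C^h$-components of $\ev(\xi)$ and $\ev(\tau^*\phi)$. This difference is zero by the choice of $\tau$. By \eqref{bij} we get $e=0$, which is \eqref{ind} for $r+1$.

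By Krull's intersection Theorem, $F$ and $F'$ have the same germ at every point of $\Z_b$. By properness, they agree over a neighborhood of $b$.
\end{proof}

\subsection{Gluing the charts.}
\begin{proof}[Proof of Proposition \ref{isom}]
The sets $\phi(T)$ cover $|I|$. Given two charts $(T,\phi)$ and $(T',\phi')$, apply Lemma \ref{chart} to $\xi=\phi'$. It shows that their overlap is open in $T'$ and gives a holomorphic transition map to $T$. By uniqueness, the transition maps satisfy the cocycle condition. So the charts glue to an analytic space with underlying set $|I|$, for the moment possibly non-Hausdorff, and the $\phi$ glue to a pair $(a,F)$ over it. By Lemma \ref{chart} again, every $\xi\in I(B)$ is the pull-back of this pair by a unique holomorphic map. In a chart, the projection to $S$ is the restriction of $S'\times D\to S$, so it is smooth of relative dimension $h$.

It remains to separate two distinct points $(s,f)$ and $(s',f')$. If $s\neq s'$, the projection to $S$ does it. If $s=s'$, choose $y\in\Y_s$ with $f(y)\neq f'(y)$, and a local section $\sigma$ of $\Y\to S$ through $y$. Then $F\circ a^*\sigma$ is a continuous map to the Hausdorff space $\K$, defined near both points, with different values at them.
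\end{proof}

\section{The presentation of the two stacks.}\label{secS}

\subsection{The groupoid.}
Let $\mathcal S$ be $\mathcal M(X,V)$ or $\mathcal T(X,V)$. For each $J\in V$, choose a Kuranishi family $\K^J\to K^J$ of $X_J$, small enough for Proposition \ref{good} to hold and for all the structures $J_k$ to lie in $V$. Mark it by its $C^\infty$ trivialization. Choose a subset $A$ of $V$ such that
\begin{equation}\label{cover}
V\subset\{J_k\mid J\in A,\ k\in K^J\}\cdot\Diff^0(X),
\end{equation}
for example $A=V$. From now on, $\K\to K$ denotes the disjoint union of the $\K^J\to K^J$ for $J\in A$. It is an object of $\mathcal S$.

If $\mathcal S=\mathcal M(X,V)$, set
\begin{equation}\label{R}
R=\bigsqcup_{J\in A}\Isom(\K,\K^J).
\end{equation}
If $\mathcal S=\mathcal T(X,V)$, let $R$ be the subset of \eqref{R} where the universal morphism respects the markings. By (M) it is open and closed, and we give it the induced analytic structure.

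\begin{theorem}\label{mainbis}
The space $R$ is the space of arrows of a smooth analytic groupoid $R\rightrightarrows K$ which presents $\mathcal S$.
\end{theorem}

\begin{proof}
A morphism of families $a^*\K\to\K$ amounts to a base map $a'$ and an isomorphism $a^*\K\to a'^*\K$. So Proposition \ref{isom} gives, naturally in $B$,
\begin{equation}\label{points}
R(B)=\{(a,a',F)\mid a,a'\in K(B),\ F:a^*\K\to a'^*\K\text{ an isomorphism in }\mathcal S(B)\}.
\end{equation}
By Yoneda's Lemma, the source, target, identity, inverse and composition of such triples are holomorphic maps satisfying the groupoid axioms. The source map is smooth by Proposition \ref{isom}. The target map is the source map composed with the inversion, which is an automorphism of $R$, so it is smooth too.

By \eqref{points}, the functor $a\mapsto a^*\K$ from $R(B)\rightrightarrows K(B)$ to $\mathcal S(B)$ is fully faithful. Let $\Y\to B$ be an object of $\mathcal S$ and let $b\in B$. By \eqref{cover}, there is an isomorphism of $\Y_b$ onto a fiber of $\K$, respecting the markings if there are any. By completeness it extends to a morphism of families over a neighborhood of $b$, and by (M) this morphism respects the markings near $b$. So every object of $\mathcal S$ is locally in the essential image of the functor. As $\mathcal S$ is a stack, these two properties say that it is the stackification of $B\mapsto(R(B)\rightrightarrows K(B))$.
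\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
On the arrows with target in $K^J$, the source map has relative dimension $h^0(J)$. If $h^0\leq c$ on $V$, replacing $K^J$ with $K^J\times\C^{c-h^0(J)}$ gives a presentation of constant relative dimension $c$. This is the enlargement of the Kuranishi spaces used in \cite{Me}.
\end{remark}

\subsection{Countability.}\label{count}
Some authors require analytic spaces to be second countable. The following complement shows that Theorem \ref{main} also holds with that convention.

\begin{proposition}
The set $A$ may be taken countable, and then $K$ and $R$ are second countable.
\end{proposition}

\begin{proof}
The space $\I$ is second countable, so Theorem \ref{kur}(iii) gives a countable $A$ satisfying \eqref{cover}. It remains to see that $\Isom(\Y,\K^J)$ is second countable when $\Y\to S$ is one of the chosen Kuranishi families. Since $\Y=S\times X$ topologically, $|I|$ is a subset of $S\times C^0(X,\K^J)$, which is metrizable and second countable for the topology of uniform convergence. We show that every chart is a neighborhood of its center $(s_0,f_0)$ in $|I|$ for this topology. Countably many charts then cover $|I|$, and each of them is second countable.

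Use the notation of \S\ref{charts}, and let $(s_\nu,f_\nu)\in|I|$ converge uniformly to $(s_0,f_0)$. For large $\nu$ there is a point $(s_\nu,f'_\nu)$ of the chart with the same evaluation \eqref{ev} as $(s_\nu,f_\nu)$, and $f'_\nu\to f_0$. We claim that $f_\nu=f'_\nu$ for large $\nu$. If not, pass to a subsequence along which they differ.

Cover $\Y_{s_0}$ by finitely many product charts $\Delta\times S'$ such that the smaller charts $\frac12\Delta\times S'$ still cover it, and such that $f_0$ sends each $\Delta$ into a compact part of a chart of $\K^J$ embedded in $\C^N$. Let $c_\nu>0$ be the largest of the sup norms of $f_\nu-f'_\nu$ on the polydiscs $\frac12\Delta$. Changes of charts are locally Lipschitz, so the maps $(f_\nu-f'_\nu)/c_\nu$ are locally uniformly bounded on each $\Delta$. By Montel's Theorem we may assume that they converge to holomorphic maps $e:\Delta\to\C^N$, not all zero. For $u$ holomorphic on an open set of $\C^N$, we then have
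\[
(u\circ f_\nu-u\circ f'_\nu)/c_\nu\longrightarrow du_{f_0}(e)
\]
locally uniformly where defined. Apply this to the local equations of $\K^J$, to the changes of charts, and to the $u_i$. It shows that the maps $e$ define a non-zero element of $E_{k_0}$ in the kernel of $\lambda_p$, a contradiction.
\end{proof}

\section{Examples.}\label{secE}

\begin{example}{\bf Tori.}
Let $X=\mathbb S^1\times\mathbb S^1$, and let $\K$ be the family of the curves $\C/(\mathbb Z+\mathbb Z\omega)$ over the upper half-plane $\mathbb H$. Here $h=1$, and one may take for $\Gamma(\cdot,d)$ the translation by $d$ in every fiber. The isomorphisms respecting the markings are the translations, and evaluation at the zero section identifies the space they form with $\K$. We recover the presentation $\K\rightrightarrows\mathbb H$ of $\mathcal T(X)$ given in \cite{Me}.
\end{example}

\begin{example}{\bf Hirzebruch surfaces.}
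The Kuranishi space of $\mathbb F_2$ is a disc, and the fibers over $k\neq0$ are isomorphic to $\mathbb P^1\times\mathbb P^1$. The function $h^0$ drops from $7$ to $6$ away from the origin. But $\rho_k=0$ for $k\neq0$, so $E_k$ gains one dimension from $T_kK$, and $\dim E_k=7$ everywhere, as Proposition \ref{good} predicts.

Since $h^0(\mathbb F_{2a})=2a+5$ for $a>0$, the function $h^0$ is unbounded for $X=\mathbb S^2\times\mathbb S^2$. In \cite{Me}, the stacks $\mathcal T(X)$ and $\mathcal M(X)$ are described in this case as direct limits of analytic stacks. By Theorem \ref{main} they are themselves analytic.
\end{example}

\end{document}
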